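\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{\textbf{Classical Solutions of the Kolmogorov and Master Equations\\ for the Rearranged Stochastic Heat Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
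We prove that the semigroup of the Rearranged Stochastic Heat Equation (RSHE) of Delarue and Hammersley turns every bounded Borel function on $\mathcal P_2(\R)$ into a classical solution of the Kolmogorov equation. This solution is continuously differentiable, in time and in Lions' sense, on the whole space. At every measure with a bounded density it is twice differentiable and satisfies the equation pointwise. On Lipschitz quantile functions, where the process lives, it is $C^{1,1}$ in the directions of the noise. Second derivatives are taken along quantile functions, and we show that the solution is smooth in the usual mean-field sense only if it depends on the mean alone. Finally, for a smooth running cost, we prove that the equilibrium field of the mean field game of Delarue and Ouknine solves a second-order master equation, as they conjectured.
\end{abstract}

\section{Introduction}

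\subsection{The equation and its semigroup}

Let $H=L^2(0,1)$, with norm $\|\cdot\|$, and let $K\subset H$ be the cone of non-decreasing functions. Write $\mu_x$ for the law of $x\in H$ under Lebesgue measure. The map $x\mapsto\mu_x$ is an isometry from $K$ onto the Wasserstein space $\mathcal P_2(\R)$, and we identify the two spaces. Let $A$ be the Neumann Laplacian, with eigenfunctions $e_0=1$ and $e_k=\sqrt2\cos(\pi k\,\cdot)$. For independent Brownian motions $\beta^k$, let
\[
W_t=\sum_{k\ge0}\lambda_ke_k\beta^k_t,\qquad C^{-1}(1+k)^{-\lambda}\le\lambda_k\le C(1+k)^{-\lambda},\qquad \tfrac12<\lambda<1 .
\]
Set $q=\sum_k\lambda_k^2$ and $\alpha=\lambda-\frac12$. The RSHE is the reflected equation
\begin{equation}\label{rshe}
dX_t=(AX_t+\mathsf b_t)\,dt+dW_t+d\eta_t,\qquad X_0=x\in K .
\end{equation}
The drift $\mathsf b$ is progressively measurable and bounded in $H$. It is needed only for the master equation and is zero unless stated otherwise. In \cite{DH1,DH2,DO} the equation is written for symmetric functions on the circle. Folding the circle onto $[0,1]$ and rescaling time by a factor $4$ gives \eqref{rshe}.

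Delarue and Hammersley \cite{DH1} proved that there is a unique solution; see \cite{DO} for the drifts used below. It has the following properties.

\smallskip
\noindent\textbf{R.1} $X$ is continuous and adapted with values in $K$, and \eqref{rshe} holds when tested against $D(A)$.

\noindent\textbf{R.2} For $v\in K\cap D(A)$, the process $\la\eta_t,v\ra$ is continuous and non-decreasing, and starts from $0$.

\noindent\textbf{R.3} $\lim_{\eps\to0}\E\int_0^t\la e^{\eps A}X_s,d\eta_s\ra=0$.

\smallskip
\noindent We use \textbf{R.3} only through the identity that it gives when $\|e^{\eps A}X_t\|^2$ is expanded and $\eps\to0$:
\begin{equation}\label{energy}
\E\|X_t\|^2+2\E\int_0^t\|X_s'\|^2ds=\|x\|^2+qt+2\E\int_0^t\la\mathsf b_s,X_s\ra ds .
\end{equation}
By \cite{DH1}, the Markov semigroup $P_tf(x)=\E f(X_t)$ maps bounded Borel functions to Lipschitz functions for the above range of $\lambda$.

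\subsection{Main results}

A function $v$ on $\mathcal P_2(\R)$ is \emph{Lions-$C^1$} if $x\mapsto v(\mu_x)$ is continuously Fr\'echet differentiable on $H$. Its gradient then has the form $Dv(x)=\partial_\mu v(\mu_x)(x(\cdot))$. In particular $Dv(x)$ is constant wherever $x$ is constant, which is the Neumann condition on the boundary of $K$.

Let $\iota(y)=y$. For $c>0$, the set $K^c=c\iota+K$ consists of the quantile functions of the measures with a density bounded by $1/c$. For $x\in K^c$ and Lipschitz functions $h,g$ on $[0,1]$, we have $x+\eps h\in K$ for small $|\eps|$. Whenever the expressions make sense, we put
\begin{align}
D^2v(x)(h,g)&=\frac{d}{d\eps}\Big|_{\eps=0}\la Dv(x+\eps h),g\ra,\notag\\
\mathscr Lv(x)&=-\la x',(Dv(x))'\ra+\frac12\sum_{k\ge0}\lambda_k^2\,D^2v(x)(e_k,e_k).\label{L}
\end{align}
When $Dv(x)\in D(A)$, the first term is read as $\la x,ADv(x)\ra$, which requires no regularity of $x$.

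Call $v$ a \emph{smooth mean-field function} if $\partial_\mu v$, $\partial_z\partial_\mu v$ and $\partial^2_\mu v$ exist and are bounded and continuous. In that case
\begin{equation}\label{smooth}
D^2v(x)(h,g)=\int\partial_z\partial_\mu v(\mu_x)(x(y))h(y)g(y)\,dy+\iint\partial_\mu^2v(\mu_x)(x(y),x(\tilde y))h(y)g(\tilde y)\,dy\,d\tilde y,
\end{equation}
and \eqref{L} is the generator given by the It\^o formula of \cite{DH2}. That paper leaves open the study of classical solutions of $\partial_tu=\mathscr Lu$. Our main result provides them for arbitrary bounded data.

\begin{theorem}\label{main}
Let $f$ be bounded and Borel on $\mathcal P_2(\R)$, and let $u(t,\cdot)=P_tf$.

\emph{(i)} For $t>0$ the function $u(t,\cdot)$ is Lions-$C^1$. The derivatives $\partial_tu$ and $Du$ exist and are jointly continuous on $(0,\infty)\times K$.

\emph{(ii)} Let $c>0$. For Lipschitz $h,g$, the derivative $D^2u(t,x)(h,g)$ exists and is continuous on $(0,\infty)\times K^c$. Let $t_0>0$ and $\gamma\in(\alpha/2,\alpha)$. For $t\ge t_0$ and $x\in K^c$ we have $Du(t,x)\in D(A)$ and
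\begin{equation}\label{mainest}
\|ADu(t,x)\|_\infty\le C\|f\|_\infty,\qquad |D^2u(t,x)(h,g)|\le C\|f\|_\infty\|h\|_{C^\gamma}\|g\|_{C^\gamma},
\end{equation}
where $C$ depends only on $t_0,c,\gamma$ and the noise. The series in \eqref{L} converges absolutely, and
\[
\partial_tu(t,x)=\mathscr Lu(t,x)\qquad\text{for every }t>0\text{ and every }x\in K^c .
\]
\end{theorem}

The constant in \eqref{mainest} depends on the bound on the density. The next estimate does not, and it holds at measures with atoms. Let $\|h\|_Q^2=\sum_k\lambda_k^{-2}\la h,e_k\ra^2$ be the Cameron--Martin norm.

\begin{theorem}\label{C11}
Let $u$ be as above and $t\ge t_0>0$. If $x,\tilde x\in K$ have norms and Lipschitz constants at most $L$, then for all $g$ with $\|g\|_Q<\infty$,
\[
|\la Du(t,x)-Du(t,\tilde x),g\ra|\le C_{t_0}(1+L)\|f\|_\infty\|x-\tilde x\|_Q\|g\|_Q .
\]
Moreover, for every initial condition in $K$ and every $t>0$, the function $X_t$ is almost surely Lipschitz, and its Lipschitz constant has moments of all orders.
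\end{theorem}

The class of test functions of \cite{DH2} contains only trivial solutions. Thus the two terms of \eqref{smooth} cannot be kept separate in Theorem~\ref{main}.

\begin{theorem}\label{rigid}
Let $f$ be bounded and Borel and $t>0$. If $P_tf$ is a smooth mean-field function, then $P_tf(\mu)$ depends only on the mean of $\mu$.
\end{theorem}

We turn to the game of Delarue and Ouknine \cite{DO}, in which the RSHE is the common noise. Let $F,G:\R\times\mathcal P_2(\R)\to\R$ be the space derivatives of the running and terminal costs. They are bounded, jointly Lipschitz, and non-decreasing in the first variable. Put $\mathsf F(x)=F(x(\cdot),\mu_x)$ and $\mathsf G(x)=G(x(\cdot),\mu_x)$. By \cite[Sections 2 and 3]{DO}, the equilibrium is given by a bounded field $\cU:[0,T]\times K\to K$, Lipschitz in $x$, with the following property. If $X$ solves \eqref{rshe} from $X_t=x$ with $\mathsf b_s=-\cU(s,X_s)$, and
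\begin{equation}\label{DO}
\mathcal Y_s=\E\Big[\mathsf G(X_T)+\int_s^T\mathsf F(X_r)\,dr\,\Big|\,\mathcal F_s\Big],
\end{equation}
then $\cU(t,x)=\E\mathcal Y_t$, and $\cU(s,X_s)=\mathcal Y_s$ for almost every $s$. They conjectured that this field solves a second-order master equation.

\begin{theorem}\label{master}
Assume in addition that $F$ has bounded continuous derivatives of order one and two in space and measure, including the derivative of $\partial_\mu F$ in its extra variable. Let $\mathsf e\in H$ and $v=\la\cU,\mathsf e\ra$. Then $v(t,\cdot)$ is Lions-$C^1$ for $t<T$, and $Dv$ is continuous on $[0,T)\times K$. For Lipschitz $h,g$, the derivative $D^2v(h,g)$ exists and is continuous on $[0,T)\times K^c$. It is bounded by $C\|\mathsf e\|\|h\|_{C^\gamma}\|g\|_{C^\gamma}$ for $t\le T-t_0$. For $x\in K^c\cap H^1$ we have $Dv(t,x)\in H^1$, $v(\cdot,x)\in C^1([0,T))$, and
\[
\partial_tv(t,x)+\mathscr Lv(t,x)-\la\cU(t,x),Dv(t,x)\ra+\la\mathsf F(x),\mathsf e\ra=0,\qquad 0\le t<T .
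\]
\end{theorem}

The horizon is arbitrary, and no monotonicity in the measure is assumed.

\subsection{Connection with the existing literature and prospects}

Lipschitz continuity was, to our knowledge, the best regularity known for $P_tf$. It was proved in \cite{DH1} and extended to a model with an entropy term in \cite{DLP}. For other diffusions on one-dimensional measures, \cite{Marx} bounds the gradient in certain directions and \cite{RWW} proves the strong Feller property. Equations driven by the Dirichlet--Ferguson Laplacian are solved in Sobolev spaces in \cite{DMS}. For master equations under monotonicity, see \cite{CDLL}.

Neumann problems on convex subsets of Hilbert spaces are treated in \cite{BDT,DL}. These works obtain Sobolev regularity with respect to an explicit reversible measure, on domains with a regular boundary. The cone $K$ has empty interior and corners of every codimension, and we have no such measure at our disposal. In finite dimension, the derivative of a reflected flow is projected each time the process hits the boundary \cite{DZ,LR}. It is noted in \cite{DH1} that these results do not cover the RSHE. Proposition~\ref{layer} is the substitute that we need.

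We do not prove uniqueness within the class of classical solutions: our solutions are singled out by their probabilistic representation. Nor do we claim that $\mu_{X_t}$ has a bounded density. Along the process, the regularity we obtain is that of Theorems~\ref{main}(i) and~\ref{C11}.

\subsection{Strategy of proof}

In Section~\ref{s2} we replace the reflection by a steep concave flux on a lattice. The linearised flow is then doubly stochastic. In Section~\ref{s3} we show that it acts instantly as the conditional expectation given $x$, which yields Lions differentiability. In Section~\ref{s4} we start from a bounded density and show that, at a small time $r$, the reflection acts only within a small multiple of $\sqrt r$ of the end points of $[0,1]$. This rests on a discrete form of Sturm's theorem on sign changes (see \cite{Ang}). Section~\ref{s5} bounds the Hessian at each dyadic distance from the end points, using adapted controls as in \cite{Tha}, and the bounds are summable. Section~\ref{s6} writes $u$ as a difference of two solutions that are monotone for the convex order, and shows that such solutions are semiconvex. As in stochastic control \cite{Kry}, the equation turns this one-sided bound into a two-sided one. Section~\ref{s7} treats the master equation.

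Constants $C$ never depend on the lattice size $N$. We take $\|f\|_\infty\le1$ and $t_0\le1$, and we write $\dd(y)=\min(y,1-y)$.

\section{Approximation scheme}\label{s2}

\subsection{Lattice calculus}

For $N\ge4$, let $H_N\subset H$ be the space of functions that are constant on each \emph{cell} $((i-1)/N,i/N)$. Let $\pi_N$ be the orthogonal projection on $H_N$, and $K_N=K\cap H_N$. For a continuous $h$, the function $h^N\in H_N$ is obtained by sampling $h$ at the midpoints of the cells.

The \emph{nodes} are the points $i/N$ with $0<i<N$. Functions on the nodes are extended by zero at $0$ and $1$, and each node has mass $1/N$. The difference quotient $\nabla$ maps $H_N$ to node functions and conversely, and $\nabla^*=-\nabla$. So $\Delta=\nabla\nabla$ is the Neumann Laplacian on $H_N$ and the Dirichlet Laplacian on nodes. Orthonormal eigenbases are $(e_k^N)_{0\le k<N}$ and $(\sqrt2\sin(\pi k\,\cdot))_{0<k<N}$. The eigenvalues are $-\nu_k$, where $\nu_k=4N^2\sin^2(\pi k/2N)\in[4k^2,\pi^2k^2]$. The identity $\Delta\pi_Ne_k=-4N^2\sin^2(\pi k/2N)\pi_Ne_k$ holds for all $k$. It shows that $e^{s\Delta}\pi_N\to e^{sA}$ and $\Delta\pi_Ne^{sA}\to Ae^{sA}$ strongly for $s>0$.

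We put $K_N^c=\{x\in H_N:\nabla x\ge c\}$, which contains $\pi_NK^c$. On $H_N$ the norm $\|\cdot\|_Q$ is defined with the basis $e_k^N$. It satisfies
\begin{equation}\label{Q}
\|h\|_\infty\le C\|h\|_Q,\qquad \|h\|_Q^2\le C\ell^{-2\lambda}\big(\|h\|^2+\ell^2\|\nabla h\|^2\big)\quad(0<\ell\le1).
\end{equation}
We also use a weak norm. Let $\bar h=\int_0^1h$ and
\[
Ih(y)=\int_0^y(h-\bar h),\qquad |h|_*=|\bar h|+\|Ih\|_\infty\le2\|h\|_{L^1}.
\]
For $p,h\in H_N$ we have $\la p,h\ra=\bar p\bar h-\la\nabla p,Ih\ra$. Hence the bound $|\la p,\cdot\ra|\le C|\cdot|_*$ on $H_N$ means that the mean and the total variation of $p$ are bounded by $C$. Such functions $p$ lie in a compact subset of $H$ that does not depend on $N$.

\subsection{Scheme}

Fix a smooth convex $\vartheta$ that vanishes on $[0,\infty)$, is positive on $(-\infty,0)$, and is affine near $-\infty$. Put $\phi(r)=r-M_N\vartheta(r)$. Then $\phi$ is concave, $\phi'\ge1$, $\phi(r)\le r$ and $|\phi(r)|\le\phi'(r)|r|$. The scheme $Y=Y^N$ is the diffusion on $H_N$ given by
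\begin{equation}\label{scheme}
dY_t=\big(b(Y_t)+\pi_N\mathsf b_t\big)dt+dW^N_t,\qquad b(x)=\nabla[\phi(\nabla x)],\qquad W^N=\sum_{k<N}\lambda_ke_k^N\beta^k .
\end{equation}
The drift $b$ is dissipative and equals $\Delta$ on $K_N$. So the moments of $\|Y_t\|$ are bounded independently of $N$ and $M_N$, and
\begin{equation}\label{energyN}
\E\|Y_t\|^2+2\E\int_0^t\la\nabla Y_s,\phi(\nabla Y_s)\ra ds\le\|Y_0\|^2+qt+2\E\int_0^t\la\mathsf b_s,Y_s\ra ds .
\end{equation}
We choose $M_N$ so large that, whenever $Y_0\in K_N$ and $\|Y_0\|,\|\mathsf b\|\le N$,
\begin{equation}\label{stiff}
\E\sup_{t\le N}\|(\nabla Y_t)^-\|_\infty^4\le1/N .
\end{equation}
To see that this is possible, fix $N$ and let $M_N\to\infty$. By \eqref{energyN}, $(\nabla Y)^-\to0$ in measure on $\Omega\times[0,N]$, hence in every $L^n$, uniformly in the data. Apply It\^o's formula to $\Sigma(x)=\sum_{\rm nodes}((\nabla x)^-)^4$. We have $\la D\Sigma,b\ra\le0$, since $\phi$ and $r\mapsto-(r^-)^3$ are non-decreasing and vanish at $0$. The derivatives $D\Sigma$ and $D^2\Sigma$ are bounded by multiples of positive powers of $\|(\nabla x)^-\|$. So all other terms tend to zero, and \eqref{stiff} follows from Doob's inequality.

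\begin{proposition}\label{conv}
If $Y_0=x_N\in K_N$ converges to $x$, then $\E\|Y_t-X_t\|^2\to0$ for every $t$.
\end{proposition}

\begin{proof}
Along a subsequence, $Y_t$ converges weakly to some $Y^*$ in $L^2(\Omega;H)$, and $Y$ converges weakly to some $\hat Y$ in $L^2(\Omega\times(0,t);H)$. Write $E_0=\|x\|^2+qt$ and $\Lambda(Z)=\E\int_0^t\la\mathsf b,Z\ra ds$. By \eqref{energyN} and lower semicontinuity,
\begin{equation}\label{c1}
\limsup_N\E\|Y_t\|^2+2\E\int_0^t\|\hat Y'\|^2ds\le E_0+2\Lambda(\hat Y).
\end{equation}
Let $S=e^{\eps A}$, which preserves $K$. Since $-k^2e_1\pm e_k\in K$, \textbf{R.2} shows that $S\eta$ has finite variation in $H$. We can therefore expand $\la SX_t,Y_t\ra$ by It\^o's formula. As $\nabla\pi_NSX\ge0$,
\[
\la SX,b(Y)\ra=-\la\nabla\pi_NSX,\phi(\nabla Y)\ra\ge\la\Delta\pi_NSX,Y\ra .
\]
As $Y+\|(\nabla Y)^-\|_\infty\iota^N\in K$, we also have
$\int_0^t\la SY,d\eta\ra\ge-\|S\eta_t\|\sup_{s\le t}\|(\nabla Y_s)^-\|_\infty$.
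The expectation of this lower bound tends to zero by \eqref{stiff}, because $S\eta_t$ is square integrable by \eqref{rshe}. Letting $N\to\infty$ and then $\eps\to0$ gives
\[
\E\la X_t,Y^*\ra+2\E\int_0^t\la X',\hat Y'\ra ds\ge E_0+\Lambda(X)+\Lambda(\hat Y).
\]
Subtract twice this inequality from the sum of \eqref{energy} and \eqref{c1}. We get $\limsup_N\E\|Y_t-X_t\|^2\le0$.
\end{proof}

\subsection{Linearised flow}

Let $a_r=\phi'(\nabla Y_r)\ge1$ and $\cA_r=\nabla(a_r\nabla\,\cdot)=Db(Y_r)$. Let $U_{r,s}$ be the propagator of $\dot\xi=\cA\xi$ from time $r$ to time $s$, and put $U_s=U_{0,s}$.

\begin{lemma}\label{flow}
Let $h\in H_N$ and $\xi_s=U_{r,s}h$. The following statements hold pathwise.

\emph{(i)} $U_{r,s}$ is a doubly stochastic matrix. Both $U_{r,s}$ and $U^*_{r,s}$ preserve $K_N$.

\emph{(ii)} $\|\xi_s\|^2+2\int_r^s\la a\nabla\xi,\nabla\xi\ra=\|h\|^2$, and $\int_r^s\|\xi\|_Q^2\le C(s-r)^{1-\lambda}\|h\|^2$ if $s-r\le1$.

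\emph{(iii)} $\Psi=I\xi$ solves $\dot\Psi=a\Delta\Psi$. Moreover $|\xi_s|_*\le|h|_*$ and $\|\xi_s\|\le(1+(s-r)^{-1/2})|h|_*$.
\end{lemma}

\begin{proof}
By Euler's method with splitting, $U_{r,s}$ is a limit of products of the \emph{averaging maps}
\begin{equation}\label{aver}
(\xi(i),\xi(i+1))\mapsto\big((1-\theta)\xi(i)+\theta\xi(i+1),\ \theta\xi(i)+(1-\theta)\xi(i+1)\big),\qquad0\le\theta\le\tfrac12 .
\end{equation}
These are symmetric, doubly stochastic and preserve $K_N$, which gives (i). Part (ii) follows from summation by parts and \eqref{Q} with $\ell^2=s-r$. In (iii), the equation follows from $\nabla\Psi=\xi-\bar\xi$, and the first bound is the maximum principle. Finally $E=\|\xi-\bar\xi\|^2=-\la\Psi,\nabla\xi\ra\le|h|_*\|\nabla\xi\|$. Hence $\dot E\le-2E^2/|h|_*^2$, which gives the last bound.
\end{proof}

\subsection{First estimates}

Let $P^N_t$ and $L_N$ be the semigroup and the generator of \eqref{scheme} with $\mathsf b=0$. Let $f$ be Borel on $H_N$ with $|f|\le1$, and $u^N(t,\cdot)=P_t^Nf$. The noise is non-degenerate and $b$ has bounded derivatives of every positive order. So, for fixed $N$, the function $u^N$ is smooth for $t>0$, with bounded space derivatives away from $t=0$. For $t\ge t_0$, $Y_0=x\in H_N$ and $r\le t_0/2$, put
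\[
p_r=Du^N(t-r,Y_r),\qquad B_r=D^2u^N(t-r,Y_r),\qquad\cB_r^2=\sum_{k<N}\lambda_k^2\|B_re_k^N\|^2 .
\]
We view $B_r$ as an operator and as a symmetric form, so that $|B_r(h,g)|\le\cB_r\|h\|_Q\|g\|$. Differentiating $\partial_tu^N=L_Nu^N$ and applying It\^o's formula gives
\begin{align}
dp_r&=-\cA_rp_r\,dr+\sum_{k<N}\lambda_kB_re_k^N\,d\beta^k_r,\label{dp}\\
dB_r(h,g)&=\big[\la\nabla p_r,\phi''(\nabla Y_r)\nabla h\nabla g\ra-B_r(\cA_rh,g)-B_r(h,\cA_rg)\big]dr+d(\text{martingale}).\label{dB}
\end{align}
In particular $\la p_r,U_rh\ra$ is a martingale.

\begin{lemma}\label{est}
For every Borel $g$ of linear growth, $x\in H_N$ and $t>0$,
\begin{equation}\label{BEL}
\|DP_t^Ng(x)\|\le C(t\wedge1)^{-(1+\lambda)/2}\big(P_t^N(g^2)(x)\big)^{1/2}.
\end{equation}
For $t,\tilde t\ge t_0$, with $C$ depending on $t_0$,
\begin{gather}
|\la Du^N(t,x),h\ra|\le C|h|_*,\label{BV}\\
\E\int_0^{t_0/2}\big(\cB_r^2+\la a_r\nabla p_r,\nabla p_r\ra\big)dr\le C,\label{Bern}\\
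|\partial_tu^N(t,x)|\le C(1+\|x\|),\qquad\|Du^N(t,x)-Du^N(\tilde t,x)\|\le C(1+\|x\|)|t-\tilde t|.\label{time}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{BEL} follows from Lemma~\ref{flow}(ii) and the Bismut--Elworthy--Li formula \cite{EL}: with $s=t\wedge1$,
\[
\la DP_t^Ng(x),h\ra=\frac1s\E\Big[g(Y_t)\sum_{k<N}\int_0^s\lambda_k^{-1}\la U_rh,e_k^N\ra d\beta_r^k\Big].
\]
Thus $\|p_r\|\le C$. Since $\la p_0,h\ra=\E\la p_{t_0/2},U_{t_0/2}h\ra$, Lemma~\ref{flow}(iii) gives \eqref{BV}. Expanding $\|p_r\|^2$ with \eqref{dp} gives \eqref{Bern}; this is Bernstein's method. Next, $\partial_tu^N(t,x)=\E L_Nu^N(t-r,Y_r)$ and
\[
|L_Nu^N(t-r,Y_r)|\le\sqrt q\,\cB_r+\la a_r\nabla p_r,\nabla p_r\ra^{1/2}\la\nabla Y_r,\phi(\nabla Y_r)\ra^{1/2}.
\]
Averaging over $r\le t_0/2$ and using \eqref{energyN} and \eqref{Bern} gives the first bound in \eqref{time}. The second follows from \eqref{BEL} at time $t_0/2$, applied to $g=u^N(t-t_0/2,\cdot)-u^N(\tilde t-t_0/2,\cdot)$.
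\end{proof}

To prove the theorems we may replace $f$ by $P_\eps f$ for small $\eps$, and so assume that $f$ is continuous. We regard it as the function $x\mapsto f(\mu_x)$ on $H_N$. By Proposition~\ref{conv}, $u^N(t,x_N)\to u(t,x)$ whenever $x_N\in K_N$ converges to $x$.

\section{Differentiability in Lions' sense}\label{s3}

For $x\in K$, let $\Pi_x$ be the orthogonal projection on $\{g(x):g\in L^2(\mu_x)\}$. It averages over each maximal interval on which $x$ is constant, and is the identity elsewhere.

\begin{proposition}\label{layer}
Let $Y_0=x_N\in K_N$ converge to $x$. For every $h\in H$,
\[
\lim_{s\to0}\ \limsup_{N\to\infty}\ \E\|U_s\pi_Nh-\Pi_xh\|^2=0 .
\]
\end{proposition}

\begin{proof}
\textit{First Step: two comparisons.} Let $z_s=e^{s\Delta}x_N$. It stays in $K_N$, so $\dot z=b(z)$. Let $dZ=\cA Z\,ds+dW^N$ with $Z_0=0$. By It\^o's formula,
\begin{equation}\label{Z}
\E\|Y_s-z_s\|^2\le qs,\qquad\E\|Z_s\|^2+2\E\int_0^s\la a\nabla Z,\nabla Z\ra dr\le qs .
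\end{equation}
We claim that, pathwise, for every $v\in K_N$,
\begin{equation}\label{comp}
\la v,Y_s-z_s\ra\le\la v,Z_s\ra,\qquad\la v,Y_s-U_sx_N\ra\le\la v,Z_s\ra .
\end{equation}
Indeed, $w=Z+z-Y$ and $w=Z+Ux_N-Y$ start from zero and solve $\dot w=\cA w+\nabla\psi$, with
\[
\psi=\phi(\nabla z)-\phi(\nabla Y)-a(\nabla z-\nabla Y)\quad\text{and}\quad\psi=a\nabla Y-\phi(\nabla Y)
\]
respectively. In both cases $\psi\le0$ by concavity. So $\la v,w_s\ra=-\int_0^s\la\nabla U_{r,s}^*v,\psi_r\ra dr\ge0$.

\step{Second Step: functions of $x$ are preserved.} By double stochasticity, \eqref{Z} and \eqref{comp},
\[
\E\frac1N\sum_{i,j}(U_s)_{ij}\big(x_N(i)-x_N(j)\big)^2=2\E\la x_N,x_N-U_sx_N\ra\le2\|x_N\|\big(\|x_N-z_s\|+2\sqrt{qs}\big).
\]
By Jensen's inequality, the left side bounds $\E\|U_s^*g(x_N)-g(x_N)\|^2$ for every $1$-Lipschitz $g$. The right side tends to zero as $s\to0$ and $N\to\infty$ jointly. Lipschitz functions are dense in $L^2(\mu_x)$. Hence, in the same joint limit,
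\begin{equation}\label{tang}
\E\|U_s^*\pi_Nv-v\|^2\to0\qquad\text{whenever }v=\Pi_xv .
\end{equation}

\step{Third Step: an upper bound of order $o(\sqrt s)$.} By linearity and density we may assume that $h\in K$ is bounded. Then $\xi_s=U_s\pi_Nh$ stays in the compact convex set $\mathcal C=\{v\in K:\|v\|_\infty\le\|h\|_\infty\}$. For $r\le s$, the rearrangement inequality gives $\la\xi_s,U_{r,s}\xi_r\ra\le\la\xi_s,\xi_r\ra$, that is,
\begin{equation}\label{incr}
\|\xi_s-\xi_r\|^2\le\|\xi_r\|^2-\|\xi_s\|^2 .
\end{equation}
The functions $\mathcal E_N(s)=\E\|\xi_s\|^2$ are non-increasing. From any subsequence we can extract another along which $\mathcal E_N\to\mathcal E$ pointwise. Choose $s_N\to0$ with $\mathcal E_N(s_N)\to\mathcal E(0+)$. Extracting again, we may assume that $\E\xi_{s_N}\to\xi^\circ\in\mathcal C$.

Fix $s>0$ and put $\eps_N=\mathcal E_N(s_N)-\mathcal E_N(s)$. By It\^o's formula, Lemma~\ref{flow}(ii) and \eqref{Z},
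\[
\E\la\xi_s,Z_s\ra=\E\la\xi_{s_N},Z_{s_N}\ra-2\E\int_{s_N}^s\la a\nabla\xi,\nabla Z\ra dr\le\|h\|\sqrt{qs_N}+\sqrt{qs\,\eps_N}.
\]
With \eqref{comp} and \eqref{incr}, this gives $\E\la\xi_{s_N},Y_s-z_s\ra\le\|h\|\sqrt{qs_N}+2\sqrt{qs\,\eps_N}$. Now $Y_s-z_s\to X_s-e^{sA}x$ in $L^2(\Omega;H)$. By Blumenthal's zero-one law, the conditional expectation of this limit given the noise up to time $s_N$ converges to its mean. Therefore
\begin{equation}\label{upper}
\la\xi^\circ,\E X_s-e^{sA}x\ra\le2\sqrt{qs\,(\mathcal E(0+)-\mathcal E(s))}=o(\sqrt s)\qquad(s\to0).
\end{equation}

\step{Fourth Step: the reflection has order $\sqrt s$ where $x$ is constant.} Write $X_s=e^{sA}x+O_s+R_s$, where $O$ is the stochastic convolution and $R_s=\int_0^se^{(s-r)A}d\eta_r$. By \textbf{R.2}, $\la R_s,v\ra\ge0$ for $v\in K$. So $\bar R_s=0$ and $\Psi_s=-IR_s\ge0$. The left side of \eqref{upper} equals $\int\E\Psi_s(y)\,d\xi^\circ(y)$.

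Let $J$ be a compact subinterval of an open interval on which $x$ is constant. Take $\ell>0$ such that $x$ is constant on the $2\ell$-neighbourhood of $J$. For $y\in J$ let $v=\mathbf 1_{[y,y+\ell]}-\mathbf 1_{[y-\ell,y]}$. We have $\la X_s,v\ra\ge0$ and $\la R_s,v\ra\le2\Psi_s(y)$, so
\[
2\Psi_s(y)\ge\big(\la O_s,v\ra+\la e^{sA}x,v\ra\big)^- .
\]
Uniformly in $y\in J$, the second term is $O(s)$. The first is a centred Gaussian with variance at least $s/C$, since $\la v,e_1\ra$ is bounded away from zero. So $\E\Psi_s\ge\sqrt s/C$ on $J$ for small $s$. By \eqref{upper}, $d\xi^\circ(J)=0$. Thus $\xi^\circ=\Pi_x\xi^\circ$.

\step{Fifth Step: conclusion.} The linear functional $v\mapsto\la v-\Pi_xv,\iota\ra$ is non-negative on $\mathcal C$, and vanishes there only if $v=\Pi_xv$. Its expectation at $\xi_{s_N}$ tends to zero. By compactness, $\xi_{s_N}-\Pi_x\xi_{s_N}\to0$ in probability. By \eqref{tang} and compactness, $\Pi_x\xi_{s_N}\to\Pi_xh$ in probability. Hence $\mathcal E(0+)=\|\Pi_xh\|^2$. The initial subsequence was arbitrary, so $\limsup_N\mathcal E_N(s)\le\|\Pi_xh\|^2$ for every $s>0$. It remains to expand $\E\|\xi_s-\Pi_xh\|^2$ and to apply \eqref{tang} to the cross term.
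\end{proof}

\begin{lemma}\label{equi}
Let $t>0$, and let $x_N,\tilde x_N\in K_N$ converge to $x$. For $v^N=P_t^Nf_N$ with $|f_N|\le1$,
\begin{equation}\label{N}
\|Dv^N(x_N)-\Pi_xDv^N(\tilde x_N)\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $h\in H$. For $s\le t/2$, the function $g=\la DP^N_{t-s}f_N,\Pi_xh\ra$ is bounded uniformly in $N$, and
\[
|\la Dv^N(x_N),h\ra-P_s^Ng(x_N)|\le C\,\E\|U_s\pi_Nh-\Pi_xh\| .
\]
The same inequality holds for $(\tilde x_N,\Pi_xh)$ in place of $(x_N,h)$, with the same $g$. By \eqref{BEL}, $P_s^Ng(x_N)-P^N_sg(\tilde x_N)\to0$ for fixed $s$. Proposition~\ref{layer} now gives weak convergence in \eqref{N}. The convergence is strong by \eqref{BV}.
\end{proof}

\begin{lemma}\label{limit}
Let $v^N\in C^1(H_N)$ have gradients in a fixed compact subset of $H$. Assume that \eqref{N} holds for all sequences as above, and that $v^N\circ\pi_N\to v$ pointwise on $K$. Then $v$ is Lions-$C^1$, and $Dv^N(x_N)\to Dv(x)$ whenever $x_N\in K_N$ converges to $x$.
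\end{lemma}

\begin{proof}
By \eqref{N}, the maps $Dv^N\circ\pi_N$ are asymptotically equicontinuous at each point of $K$. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $Dv^N(x_N)\to p(x)$ whenever $x_N\to x$. The map $p$ is continuous, $p(x)=\Pi_xp(x)$, and
\[
v(\tilde x)-v(x)=\int_0^1\la p(x+\theta(\tilde x-x)),\tilde x-x\ra d\theta .
\]
This identity determines $p$, because $x+K\subset K$ and $K-K$ is dense. So the whole sequence converges.

It remains to pass from $K$ to $H$ (compare \cite{GT}). Let $w,\tilde w\in H$ have non-decreasing rearrangements $x,\tilde x$, so that $\|\tilde x-x\|\le\|\tilde w-w\|$. Write $p(x)=g(x)$ and $p(\tilde x)=\tilde g(\tilde x)$. If $g_0$ is Lipschitz with primitive $G_0$, then both $\la g_0(x),\tilde x-x\ra$ and $\la g_0(w),\tilde w-w\ra$ are equal to $\int G_0\,d(\mu_{\tilde x}-\mu_x)+O(\|\tilde w-w\|^2)$. Approximating $g$ by $g_0$ in $L^2(\mu_x)$ gives
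\[
v(\tilde x)-v(x)=\la g(w),\tilde w-w\ra+o(\|\tilde w-w\|).
\]
Finally, $\|\tilde g(\tilde w)-g(w)\|\le\|p(\tilde x)-g_0(\tilde x)\|+\|g_0(\tilde w)-g_0(w)\|+\|g_0(x)-p(x)\|$. As $\tilde w\to w$, the right side tends to $2\|g_0(x)-p(x)\|$, which is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Lemmas~\ref{equi} and~\ref{limit} show that $u(t,\cdot)$ is Lions-$C^1$. Joint continuity of $Du$ follows from \eqref{time}. Next, $\partial_tu^N(t,\cdot)=P^N_{t-t_0}g_N$ with $|g_N(x)|\le C(1+\|x\|)$. Truncating $g_N$ at level $L$ changes this by $O(1/L)$ on bounded sets. For bounded data, \eqref{BEL} and \eqref{time} give Lipschitz bounds in $(t,x)$. So the functions $\partial_tu^N$ are uniformly equicontinuous on bounded subsets of $[2t_0,\infty)\times H_N$. Hence $\partial_tu$ exists, is continuous, and is their limit.
\end{proof}

\section{Localisation of the reflection}\label{s4}

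In this section a bounded drift $\mathsf b$ is allowed. Write $Y=z+O+R$, where now
\[
z_r=e^{r\Delta}Y_0,\qquad O_r=\int_0^re^{(r-s)\Delta}(dW_s^N+\pi_N\mathsf b_s\,ds),
\]
and put $\psi=\nabla(z+O)$. Then $R_0=0$ and
\begin{equation}\label{R}
\dot R=\nabla\big[\phi(\psi+\nabla R)-\psi\big]=\Delta R-\nabla m .
\end{equation}
Here $m=\nabla Y-\phi(\nabla Y)$ is non-negative and vanishes where $\nabla Y\ge0$.

\subsection{Where the reflection acts}

\begin{lemma}\label{sturm}
Let $\eps>0$ and suppose that $\psi\ge-\eps$ during $[0,s]$. Then $\nabla R\le\eps$ during $[0,s]$. If moreover $\psi\ge\eps$ during $[0,s]$ at the nodes with $\dd\ge\ell$, then $\nabla Y_s\ge0$ at the nodes with $\dd\ge10\ell$.
\end{lemma}

\begin{proof}
The function $v=\nabla R$ solves $\dot v=\Delta v-\Delta m$. At a maximum of $v$ that exceeds $\eps$ we have $m=0$, so $\Delta m\ge0$ and $\dot v\le0$. This proves the first claim.

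If $\ell\le1/N$, then $\psi>0$ at all nodes and $R=0$. We may thus assume $1/N<\ell\le1/20$. The function $\Psi=-IR$ solves $\dot\Psi=\Delta\Psi+m$, so it is non-negative. Let $\Psi^*$ solve $-\Delta\Psi^*=\eps\mathbf 1_{\dd<\ell}$; then $0\le\Psi^*\le\eps\ell^2$. At a positive maximum of $\Psi-\Psi^*$ we have $\nabla R=-\Delta\Psi\ge\eps\mathbf 1_{\dd<\ell}$. Hence $\nabla Y\ge0$, $m=0$ and $\dot\Psi\le0$ there. So $0\le\Psi\le\eps\ell^2$, and the mean of $R$ over any interval of length $\ell$ is at most $\eps\ell$ in absolute value. Also $R(\tilde y)\le R(y)+2\eps\ell$ for $y\le\tilde y\le y+\ell$. Using the intervals on both sides of $y$, we obtain
\[
|R(y)|\le3\eps\ell\qquad\text{for }\ell\le y\le1-\ell .
\]

Consider $w=R+\eps\iota^N$ on the cells contained in $[\ell,1-\ell]$. At the nodes between these cells, $\phi(\psi-\eps)=\psi-\eps$. So the flux in \eqref{R} equals $\hat a\nabla w-\eps$ there, with $\hat a\ge1$ continuous in time. Thus $w$ is a uniform limit of splitting schemes made of averaging maps \eqref{aver} and of changes of the two extreme entries.

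Let $\mathcal T$ be the truncation to the interval $[6\eps\ell,\eps-6\eps\ell]$. The first entry of $w$ stays strictly below this interval and the last one strictly above it. The same holds for a fine enough splitting, so changes of these entries do not affect $\mathcal T(w)$. An averaging map preserves the property that $\mathcal T(w)$ is non-decreasing. Indeed, if $w(i)\le w(i+1)$, the two entries approach each other without crossing. Otherwise their truncations are equal and do not change. Since $w_0=\eps\iota^N$, we conclude that $\mathcal T(w_s)$ is non-decreasing.

On the two cells next to a node with $\dd\ge10\ell$, the truncation is inactive. So $\nabla w_s\ge0$ at that node, and $\nabla Y_s=\psi_s-\eps+\nabla w_s\ge0$.
\end{proof}

Let $S_r=\|\nabla O_r\|_\infty$. On a bounded time interval,
\begin{equation}\label{Xi}
|S_r-S_{\tilde r}|\le\Xi\,|r-\tilde r|^{\alpha/4},
\end{equation}
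where every moment of $\Xi$ is bounded uniformly in $N$. Indeed, the Gaussian part of $\nabla O_r(y)$ is $-\sum_{0<k<N}\lambda_k\sqrt{2\nu_k}\sin(\pi ky)\int_0^re^{-\nu_k(r-s)}d\beta_s^k$. This formula makes sense for all $y\in[0,1]$. With $\delta^2=|y-\tilde y|^2+|r-\tilde r|$, its increments have variance at most $C\sum_k\lambda_k^2\min(1,k^2\delta^2)\le C\delta^{2\alpha}$, and Kolmogorov's criterion applies. The drift part is $\frac14$-H\"older in time, because $\|\nabla\Delta^je^{r\Delta}h\|_\infty\le Cr^{-3/4-j}\|h\|$ for $j=0,1$.

Let $g_r=e^{r\Delta}1$ on the nodes, and $\Gamma_r=-\Delta g_r=e^{r\Delta}(-\Delta1)\ge0$.

\begin{lemma}\label{barrier}
For $r\le1/64$ we have $g_r\ge\frac18\min(1,\dd/\sqrt r)$. For $0<r\le1$ we have $\Gamma_r\le C/r$. There is an absolute constant $\kappa\in(0,\frac12]$ such that, for $0<r\le1$ and at the nodes with $\dd\le\kappa\sqrt r$,
\[
\Gamma_r\ge C^{-1}\dd\,r^{-3/2}\qquad\text{and}\qquad\Delta\Gamma_r\le0 .
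\]
\end{lemma}

\begin{proof}
The function $g_r$ is the survival probability of a random walk with variance $2r$. By Doob's inequality it is at least $\frac12$ where $\dd\ge2\sqrt r$. Since it is concave, the first claim follows. Next,
\[
(-\Delta)^j\Gamma_r(y)=4\sum_{k<N,\ k\text{ odd}}\nu_k^j\,N\sin(\pi k/N)\sin(\pi ky)e^{-\nu_kr}.
\]
This gives $\Gamma_r\le C/r$. Let $j\in\{0,1\}$, and by symmetry consider a node $y\le\kappa\sqrt r$; then $1/N\le\kappa\sqrt r$. The terms with $k\le1/y$ are non-negative, and those with $k\le r^{-1/2}$ add up to at least $C^{-1}yr^{-3/2-j}$. The terms with $k>1/y$ are bounded in total by
$Cy\sum_{k>1/(\kappa\sqrt r)}k^{2+2j}e^{-4k^2r}\le Ce^{-2/\kappa^2}yr^{-3/2-j}$.
The constants do not depend on $\kappa$, so it suffices to take $\kappa$ small.
\end{proof}

For the rest of this section, $Y_0\in K_N^c$ and $0<\tau_0\le\min(1/64,t_0/2)$.

\begin{lemma}\label{stop}
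There are a stopping time $\tau\le\tau_0$ and an adapted process $\chi$, decreasing from $\chi_0=1$ to $\chi_\tau=0$ and vanishing afterwards, such that
\begin{equation}\label{free}
a_r=1\ \text{ and }\ \phi''(\nabla Y_r)=0\quad\text{at the nodes with }\dd\ge\kappa\sqrt r,\quad\text{for }r\le\tau .
\end{equation}
The process $\chi$ is Lipschitz with a random constant $\Theta\ge1/\tau$. Every moment of $\Theta$ is bounded uniformly in $N$ and $Y_0$.
\end{lemma}

\begin{proof}
Let $\eps=c\kappa/160$. Put $\chi_r=1-\int_0^r[\tau_0^{-1}+(\eps-S_s)^{-8/\alpha}]ds$ until the first time $\tau$ at which $\chi=0$ or $S=\eps$. Suppose that $r<\tau$ and $\delta=\eps-S_r<\eps/2$. By \eqref{Xi} and $S_0=0$, the interval of length $(\delta/\Xi)^{4/\alpha}$ ending at $r$ lies in $[0,r]$, and $\eps-S\le2\delta$ on it. Since $\chi_r>0$, this forces $4\Xi\delta\ge1$. So $\eps-S\ge\min(\eps/2,1/(4\Xi))$ on $[0,\tau]$. Hence $\chi_\tau=0$, and we can take $\Theta=C(1+\Xi)^{8/\alpha}$.

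Let $0<s\le\tau$ and $\ell=\kappa\sqrt s/10$. For $r\le s$ we have $\nabla z_r\ge cg_r\ge0$, and $cg_r\ge2\eps$ where $\dd\ge\ell$. Lemma~\ref{sturm} gives $\nabla Y_s\ge0$ where $\dd\ge\kappa\sqrt s$, which is \eqref{free}.
\end{proof}

\subsection{Two consequences}

We use the standard bounds for the heat kernel $\mathsf p_r$ of the whole lattice of mesh $1/N$:
\begin{equation}\label{kernel}
|\nabla^j\mathsf p_r(y)|\le C_j(\sqrt r+|y|)^{-1-j}.
\end{equation}
They follow from its Fourier integral, directly and after $j+1$ integrations by parts. Let $\delta_i$ be $N$ times the indicator of the $i$th cell.

\begin{lemma}\label{lap}
For $0<s\le\tau$ and every $i$, we have $|U_s\Delta\delta_i|_*\le C/s$, with $C$ deterministic.
\end{lemma}

\begin{proof}
Let $\Psi$ solve $\dot\Psi=a\Delta\Psi$ on $[r,s]$, with $r\le\ell^2$. We claim that
\begin{equation}\label{decay}
|\Psi_r|\le\dd\,\mathbf 1_{\dd\le\ell}\quad\Longrightarrow\quad\|\Psi_s\|_\infty\le C\ell^3/s .
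\end{equation}
For $\ell\ge\kappa/2$ this follows from the maximum principle. Otherwise consider $\tilde r\mapsto C\ell^3\Gamma_{\tilde r+\ell^2/\kappa^2}$. By Lemma~\ref{barrier} it dominates $|\Psi_r|$ at time $r$. By \eqref{free}, its Laplacian is non-positive wherever $a>1$, so it is a supersolution. This proves \eqref{decay}.

Now let $\Psi_0=I\Delta\delta_i=\nabla\delta_i$. Let $y_i$ be the midpoint of the cell and $\ell=\dd(y_i)$. If $\ell\le32/N$, then $|\Psi_0|\le N^3\dd\,\mathbf 1_{\dd\le33/N}$ and \eqref{decay} applies. Otherwise take a smooth cutoff $\zeta$ at scale $\ell$, equal to $1$ within distance $\ell/4$ of $y_i$ and to $0$ beyond distance $\ell/2$. Put $\Phi_r=\zeta\,\nabla\mathsf p_r(\cdot-y_i)$ and $\sigma=\min(s,\ell^2/16)$. Then $\Phi_0=\Psi_0$. By \eqref{free} and \eqref{kernel}, for $r\le\sigma$,
\[
|\dot\Phi_r-a\Delta\Phi_r|=\big|[\Delta,\zeta]\nabla\mathsf p_r(\cdot-y_i)\big|\le C\ell^{-5}\dd\,\mathbf 1_{\dd\le2\ell},\qquad|\Phi_\sigma|\le C\sigma^{-1}\ell^{-1}\dd\,\mathbf 1_{\dd\le2\ell}.
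\]
By Duhamel's formula and \eqref{decay}, the source contributes at most $C\sigma\ell^{-2}/s\le C/s$ to $\Psi_s$. The term $\Phi_\sigma$ also contributes at most $C/s$: directly if $\sigma=s$, and by \eqref{decay} otherwise.
\end{proof}

Call a deterministic Lipschitz path $(h_r)_{r\le\tau_0}$ in $H_N$ \emph{admissible} if $\nabla h_r=0$ at the nodes with $\dd<\kappa\sqrt r$.

\begin{lemma}\label{path}
Let $0<\ell\le\frac12$, and let $h\in H_N$ vanish on the cells whose midpoint has $\dd<\ell$. There is an admissible path with $h_0=h$, $\|h_r\|\le\|h\|$ and
\[
\int_0^{\tau_0}\|h_r\|_Q^2\,dr\le C\|h\|^2,\qquad\int_0^{\tau_0}\|\Delta h_r-\dot h_r\|_Q^2\,dr\le C\ell^{-2-2\lambda}\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\sigma=(\ell/32)^2$, $v_r=e^{r\Delta}h$ and $h_r=(1-r/\sigma)^+\zeta v_r$. If $\ell\le32/N$, take $\zeta=1$; no node then has $\dd<\kappa\sqrt\sigma$. Otherwise take a smooth cutoff $\zeta$ at scale $\ell$, equal to $0$ where $\dd\le\ell/4$ and to $1$ where $\dd\ge\ell/2$. In both cases the path is admissible. By \eqref{Q} and the energy identity for $v$,
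$\int_0^\sigma\|\zeta v_r\|_Q^2dr\le C\ell^{2-2\lambda}\|h\|^2$. For $r<\sigma$,
\[
\Delta h_r-\dot h_r=\sigma^{-1}\zeta v_r+(1-r/\sigma)[\Delta,\zeta]v_r .
\]
The first term obeys the required bound. The commutator occurs only in the second case and involves only points with $\dd\le3\ell/4$. There, \eqref{kernel} and the Cauchy--Schwarz inequality, applied to the even periodic extension of $h$, give $|\nabla^jv_r|\le C\ell^{-j-1/2}\|h\|$ for $j=1,2$. So $\|[\Delta,\zeta]v_r\|+\ell\|\nabla[\Delta,\zeta]v_r\|\le C\ell^{-2}\|h\|$, and we conclude by \eqref{Q}.
\end{proof}

\section{The Kolmogorov equation}\label{s5}

In this section $t\ge t_0$ and $Y_0=x\in K_N^c$.

\begin{proposition}\label{hess}
For $h$ as in Lemma~\ref{path} and every $g\in H_N$,
\begin{equation}\label{scale}
|D^2u^N(t,x)(h,g)|\le C\ell^{-1-\lambda}\|h\|\,|g|_* .
\end{equation}
For $h,g\in C^\gamma([0,1])$ with $\gamma\in(\alpha/2,\alpha)$,
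\begin{equation}\label{holder}
|D^2u^N(t,x)(h^N,g^N)|\le C\|h\|_{C^\gamma}\|g\|_{C^\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(h_r)$ be admissible. Put $\xi_r=\chi_rh_r$ and $\rho_r=\Delta\xi_r-\dot\xi_r$. By \eqref{free}, $\cA_r\xi_r=\Delta\xi_r$ and $\phi''(\nabla Y_r)\nabla\xi_r=0$. By \eqref{dB}, the drift of $B_r(\xi_r,U_rg)$ is therefore $-B_r(\rho_r,U_rg)$. Since $\xi_\tau=0$,
\begin{equation}\label{rep}
D^2u^N(t,x)(h_0,g)=\E\int_0^\tau B_r(\rho_r,U_rg)\,dr .
\end{equation}
The martingale $\la p_r,U_rg\ra$ is bounded by $C|g|_*$, and its bracket has density $\sum_k\lambda_k^2B_r(e_k^N,U_rg)^2$. By the Cauchy--Schwarz inequality and the moment bound for $\Theta$,
\begin{equation}\label{cost}
|D^2u^N(t,x)(h_0,g)|^2\le C|g|_*^2\,\E\int_0^\tau\|\rho_r\|_Q^2dr\le C|g|_*^2\int_0^{\tau_0}\big(\|h_r\|_Q^2+\|\Delta h_r-\dot h_r\|_Q^2\big)dr .
\end{equation}
Lemma~\ref{path} now gives \eqref{scale}.

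A smooth function that is constant on $[0,\frac14]$ and on $[\frac34,1]$ gives, after sampling, a constant admissible path. For it the last integral in \eqref{cost} is bounded uniformly in $N$. Subtracting multiples of two fixed such functions, we may assume in \eqref{holder} that $h$ and $g$ vanish at $0$ and $1$. For dyadic $\ell$, let $h_{(\ell)}$ be the restriction of $h^N$ to the cells whose midpoint has $\ell\le\dd<2\ell$, and define $g_{(\ell)}$ likewise. Normalising the H\"older norms to $1$, we have $\|h_{(\ell)}\|\le C\ell^{\gamma+1/2}$ and $|g_{(\ell)}|_*\le C\ell^{\gamma+1}$. By \eqref{scale},
\[
\sum_{\tilde\ell\le\ell}|D^2u^N(t,x)(h_{(\ell)},g_{(\tilde\ell)})|\le C\sum_\ell\ell^{-1-\lambda}\,\ell^{\gamma+1/2}\,\ell^{\gamma+1}=C\sum_\ell\ell^{2\gamma-\alpha}\le C .
\]
The pairs with $\tilde\ell>\ell$ are treated by exchanging the two arguments.
\end{proof}

\begin{proposition}\label{cont}
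For Lipschitz $h,g$, the functions $(t,x)\mapsto D^2u^N(t,x)(h^N,g^N)$ are uniformly equicontinuous on bounded subsets of $[t_0,\infty)\times K_N^c$.
\end{proposition}

\begin{proof}
By \eqref{holder} and approximation in $C^\gamma$, we may assume that $h,g$ are smooth and constant near each end point. Choose $\tau_0$ so that they are constant within distance $2\sqrt{\tau_0}$ of each end point. The constant paths $h^N$ and $g^N$ are then admissible. By \eqref{dB} and \eqref{free}, the drift of $\chi_r^2B_r(h^N,g^N)$ is bounded by $C\Theta\cB_r$. Also $1-\chi_s^2\le2\Theta s$. By \eqref{Bern}, for $s\le\tau_0$,
\[
|D^2u^N(t,x)(h^N,g^N)-\E B_s(h^N,g^N)|\le C\sqrt s+Cs\,(\E\cB_s^2)^{1/2}.
\]
Let $\varphi_r$ be the function $D^2u^N(r,\cdot)(h^N,g^N)$ truncated at the levels $\pm L$. Average over $s\in[\delta,2\delta]$ and use \eqref{Bern} again. This gives
\begin{equation}\label{avg}
\Big|D^2u^N(t,x)(h^N,g^N)-\frac1\delta\int_{t-2\delta}^{t-\delta}P^N_{t-r}\varphi_r(x)\,dr\Big|\le C\sqrt\delta+\frac C{\delta L}.
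\end{equation}
For fixed $\delta$ and $L$, the integral is Lipschitz in $(t,x)$ on bounded sets, uniformly in $N$, by \eqref{BEL} and \eqref{time}. The right side is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $x\in K^c$ and let $h,g$ be Lipschitz. For small $|\eps|$ we have $\pi_Nx+\eps h^N\in K_N^{c/2}$, and
\[
\la Du^N(t,\pi_Nx+\eps h^N)-Du^N(t,\pi_Nx),g^N\ra=\int_0^\eps D^2u^N(t,\pi_Nx+\theta h^N)(h^N,g^N)\,d\theta .
\]
The left side converges by Lemma~\ref{limit}. By Proposition~\ref{cont} and the Arzel\`a--Ascoli theorem, $D^2u(t,x)(h,g)$ exists, is the limit of $D^2u^N(t,\pi_Nx)(h^N,g^N)$, and is continuous. It inherits the bound \eqref{holder}.

With $Y_0=\pi_Nx$, optional stopping and Lemma~\ref{lap} give
\[
|\la\Delta Du^N(t,\pi_Nx),\delta_i\ra|=|\E\la p_\tau,U_\tau\Delta\delta_i\ra|\le C\,\E\tau^{-1}\le C .
\]
So $\Delta Du^N(t,\pi_Nx)$ is bounded in $L^\infty$. Its inner product with $e_k$ tends to $\la Du(t,x),Ae_k\ra$. Hence $Du(t,x)\in D(A)$, the sequence converges weakly to $ADu(t,x)$, and \eqref{mainest} holds. At the point $(t,\pi_Nx)$ the lattice equation reads
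\[
\partial_tu^N=\la\pi_Nx,\Delta Du^N\ra+\frac12\sum_{k<N}\lambda_k^2D^2u^N(e_k^N,e_k^N).
\]
Every term converges. The $k$th summand is at most $C(1+k)^{2\gamma-2\lambda}$, which is summable because $\gamma<\alpha$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $v=P_tf$ be a smooth mean-field function and let $x\in K^c$ be Lipschitz. Take $\varphi\in C_c^\infty(0,1)$ and $h_n=\varphi e_n$. Then $|h_n|_*\to0$, so the limit of \eqref{scale} gives $D^2v(x)(h_n,h_n)\to0$. By \eqref{smooth} and the Riemann--Lebesgue lemma, the same quantity tends to $\int\partial_z\partial_\mu v(\mu_x)(x(y))\varphi(y)^2dy$. So $\partial_z\partial_\mu v(\mu_x)(x(\cdot))=0$, and $Dv(x)$ is a constant function. As $c$ varies, such $x$ are dense in $K$. Hence $Dv(x)$ is constant for every $x\in K$, and $v$ is constant on each convex set $\{x\in K:\bar x=m\}$.
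\end{proof}

\section{Estimate up to the boundary of the cone}\label{s6}

We prove Theorem~\ref{C11}. Put $t_1=t_0/3$ and $\hat e=-e_1^N\in K_N$.

\step{First Step: one Fourier mode controls a perturbation of one sign.} Let $h=-\nabla\psi$ for a node function $\psi\ge0$, and let $\xi_s=U_sh$. We claim that, pathwise,
\begin{equation}\label{obs}
\|\xi_{t_1}\|\le4t_1^{-4}\int_0^{t_1}\la\xi_s,\hat e\ra\,ds .
\end{equation}
We have $\bar\xi_s=0$, and $I\xi_s\le0$ by Lemma~\ref{flow}(iii). Since $|\nabla e_k^N|\le k^2\nabla\hat e$, summation by parts gives $|\la\xi_s,e_k^N\ra|\le k^2j_s$, where $j_s=\la\xi_s,\hat e\ra\ge0$. Let $E_s=\|\xi_s\|$. Splitting the frequencies at a real number $n\ge1$ gives $E^2\le n^5j^2+\|\nabla\xi\|^2/(4n^2)$. Therefore
\[
E\dot E\le-\|\nabla\xi\|^2\le-4n^2(E^2-n^5j^2)^+\le-4n^2E\,(E-n^{5/2}j).
\]
With $n=s^{-1/2}$ this yields $\frac d{ds}(s^4E_s)\le4j_s$, which proves \eqref{obs}.

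\step{Second Step: two monotone solutions.} Define
\[
w_\pm(0,\cdot)=C_1\int_0^{t_1}P_s^N\la\cdot,\hat e\ra\,ds\pm u^N(t-t_1,\cdot),\qquad w_\pm(s,\cdot)=P_s^Nw_\pm(0,\cdot).
\]
We have $|\la Du^N(t-t_1,x),h\ra|\le C\E\|U_{t_1}h\|$. By \eqref{obs}, there is $C_1$ depending only on $t_0$ such that $\la Dw_\pm(0,x),-\nabla\psi\ra\ge0$ for all $x\in H_N$ and $\psi\ge0$. This means that $Dw_\pm(0,x)\in K_N$. Since $Dw_\pm(s,x)=\E[U_s^*Dw_\pm(0,Y_s)]$, all the gradients $Dw_\pm(s,x)$ lie in $K_N$ and have norm at most $C$.

Let $w$ be either of these functions, and now define $p_r$ and $B_r$ from $w(t_1-r,Y_r)$ for $r\le t_1$. The proofs of \eqref{BV}, \eqref{Bern} and the first bound in \eqref{time} used only a bound on $\|p_r\|$. So they apply to $w$ at time $t_1$, with the interval $[0,t_1]$.

\step{Third Step: semiconvexity.} For $h\in H_N$, apply \eqref{dB} along $\xi_r=(1-r/t_1)U_rh$:
\[
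D^2w(t_1,x)(h,h)=\E\int_0^{t_1}\Big[\frac2{t_1}B_r(U_rh,\xi_r)-\la\nabla p_r,\phi''(\nabla Y_r)(\nabla\xi_r)^2\ra\Big]dr .
\]
The last inner product is non-positive, because $\nabla p_r\ge0$ and $\phi''\le0$. By \eqref{Bern} and Lemma~\ref{flow}(ii), the right side is therefore at least $-C_2\|h\|^2$.

\step{Fourth Step: conclusion.} For $x\in K_N$, the equation and the bound on the total variation of $Dw(t_1,x)$ give
\[
\frac12\sum_{k<N}\lambda_k^2D^2w(t_1,x)(e_k^N,e_k^N)=\partial_sw(t_1,x)+\la\nabla Dw(t_1,x),\nabla x\ra\le C\big(1+\|x\|+\|\nabla x\|_\infty\big).
\]
Thus $D^2w(t_1,x)+C_2\la\cdot,\cdot\ra$ is a non-negative form whose trace with respect to $\|\cdot\|_Q$ obeys a bound of the same kind. Its norm is at most its trace. Since $2u^N(t,\cdot)=w_+(t_1,\cdot)-w_-(t_1,\cdot)$,
\[
|D^2u^N(t,x)(h,g)|\le C\big(1+\|x\|+\|\nabla x\|_\infty\big)\|h\|_Q\|g\|_Q .
\]
Integrate along the segment from $\pi_Nx$ to $\pi_N\tilde x$, testing against $g^N$ with $g$ a finite combination of the $e_k$, and let $N\to\infty$. For Lipschitz $h$ we have $\|\pi_Nh\|_Q\to\|h\|_Q$, because $\|\nabla\pi_Nh\|$ is bounded and $\lambda<1$. This proves the inequality of Theorem~\ref{C11}.

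Finally, for $Y_0=\pi_Nx$ with $x\in K$, the first part of Lemma~\ref{sturm} gives $\nabla Y_t\le Ct^{-3/4}\|x\|+2\sup_{r\le t}S_r$. The assertion on $X_t$ follows from Proposition~\ref{conv}, \eqref{Xi} and Fatou's lemma.\qed

\section{The master equation}\label{s7}

We prove Theorem~\ref{master}, with $\|\mathsf e\|=1$. The maps $\mathsf F$ and $\mathsf G$ are bounded and Lipschitz on $H$ and preserve $H_N$. On $H_N$, the assumption on $F$ gives $\|D^2\mathsf F(h,g)\|\le C\|h\|_\infty\|g\|\le C\|h\|_Q\|g\|$. Let $\mathsf F_N,\mathsf G_N$ be mollifications on $H_N$ with the same bounds, at uniform distance at most $1/N$.

\step{First Step: the lattice equation.} Consider the system
\begin{equation}\label{V}
\partial_tV+L_NV-DV\,V+\mathsf F_N=0,\qquad V(T,\cdot)=\mathsf G_N,
\end{equation}
for $V:[0,T]\times H_N\to H_N$. For $v^N=\la V,\mathsf e\ra$, Duhamel's formula reads
\begin{equation}\label{duh}
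v^N(t)=P^N_{T-t}\la\mathsf G_N,\mathsf e\ra+\int_t^TP^N_{s-t}\big[\la\mathsf F_N,\mathsf e\ra-\la V(s),Dv^N(s)\ra\big]ds .
\end{equation}
The usual fixed point argument gives a local solution, smooth with bounded space derivatives. It\^o's formula along the scheme with $\mathsf b=-V$ shows that $\|V\|\le C$. The singularity in \eqref{BEL} is integrable, and $P^N_t$ does not increase Lipschitz constants. So \eqref{duh} and the singular Gronwall lemma give $\|Dv^N\|\le C$ for every unit vector $\mathsf e$. Thus $\|DV\|\le C$ in operator norm, and the solution is global.

Fix $(t,x)$ and let $X,\mathcal Y$ be as in \eqref{DO}. Let $Y$ be the scheme started from $\pi_Nx$ at time $t$, with $\mathsf b=-\mathcal Y$. By It\^o's formula,
\[
V(s,Y_s)=\E\Big[\mathsf G_N(Y_T)+\int_s^T\big[\mathsf F_N-DV\,(V-\pi_N\mathcal Y_r)\big](r,Y_r)\,dr\,\Big|\,\mathcal F_s\Big].
\]
Comparing with \eqref{DO} and using Proposition~\ref{conv}, we get
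\[
\E\|V(s,Y_s)-\mathcal Y_s\|\le o(1)+C\int_s^T\E\|V(r,Y_r)-\mathcal Y_r\|\,dr .
\]
Gronwall's lemma gives $V(t,\pi_Nx)\to\cU(t,x)$.

\step{Second Step: the gradient.} Let $t\le T-t_0$. The source in \eqref{duh} is bounded. So the part of the integral with $s\le t+\delta$ has gradient $O(\delta^{(1-\lambda)/2})$. To the remaining terms we apply \eqref{BV}, \eqref{time} and Lemma~\ref{equi}, with dominated convergence in $s$. It follows that the gradients $Dv^N$ lie in a fixed compact set, satisfy \eqref{N}, and are equicontinuous in time on bounded sets. By Lemma~\ref{limit}, $v(t,\cdot)$ is Lions-$C^1$, $Dv$ is jointly continuous, and $Dv^N\to Dv$.

\step{Third Step: the bound on the Hessian.} Now let $Y_0=x\in K_N^c$ and $\mathsf b_r=-V(t+r,Y_r)$, so that Section~\ref{s4} applies. All functions below are evaluated at $(t+r,Y_r)$. Let $\dot\omega_r=-DV^*\omega_r$ with $\omega_0=\pi_N\mathsf e$, and put
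\[
p_r=DV^*\omega_r,\qquad B_r(h,g)=\la D^2V(h,g),\omega_r\ra .
\]
Differentiate \eqref{V} once and twice. The terms $DV\,DVh$ and $DV\,D^2V(h,g)$ are cancelled by $\dot\omega$. We obtain \eqref{dp} and \eqref{dB} with the additional drifts $-J_r$ and $-\mathcal J_r(h,g)$, where
\[
J_r=D\mathsf F_N^*\omega_r,\qquad\mathcal J_r(h,g)=\la D^2\mathsf F_N(h,g),\omega_r\ra-B_r(DVh,g)-B_r(h,DVg).
\]
Both $p$ and $J$ are bounded, so \eqref{Bern} still holds. Moreover,
\begin{equation}\label{J}
|\mathcal J_r(h,g)|\le C(1+\cB_r)\big(\|h\|\|g\|_Q+\|h\|_Q\|g\|\big).
\end{equation}
The martingale used in \eqref{cost} becomes $\la p_r,U_rg\ra+\int_0^r\la J_s,U_sg\ra ds$. Its bracket has the same form, and its value at $\tau_0$ is bounded by $C|g|_*$ by Lemma~\ref{flow}(iii). Formula \eqref{rep} acquires the term $\E\int_0^\tau\mathcal J_r(\xi_r,U_rg)dr$. By \eqref{J}, \eqref{Bern} and Lemma~\ref{flow}(ii), this term is at most
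\[
C\|g\|\Big(\sup_r\|h_r\|^2+\int_0^{\tau_0}\|h_r\|_Q^2dr\Big)^{1/2}.
\]
So \eqref{scale} holds for $v^N$ with the extra term $C\|h\|\|g\|$. This term is summable over the dyadic pieces, and \eqref{holder} holds for $v^N$.

\step{Fourth Step: continuity of the Hessian.} Take $h,g$ and $\tau_0$ as in the proof of Proposition~\ref{cont}. The drift of $\chi_r^2B_r(h^N,g^N)$ is bounded by $C\Theta(1+\cB_r)$, so
\[
D^2v^N(t,x)(h^N,g^N)=\E[\chi_s^2B_s(h^N,g^N)]+O(\sqrt s).
\]
The process $\chi_rDVg^N$ is bounded and, by \eqref{free}, its drift is bounded by $C\Theta$. Expanding its squared norm gives $\E\int_0^{\tau_0}\chi_r^2\|D^2V(h^N,g^N)\|^2dr\le C$. The process $Dv^N(t+r,Y_r)$ satisfies \eqref{dp} with a bounded additional drift and with $D^2v^N$ in place of $B$. So also $\E\int_0^{\tau_0}|D^2v^N(h^N,g^N)|^2dr\le C$.

Since $\|\omega_s-\omega_0\|\le Cs$, after averaging over $s\in[\delta,2\delta]$ we may replace $\omega_s$ by $\omega_0$, and then $\chi_s$ by $1$, at a cost $O(\sqrt\delta)$. Let $\varphi_r$ be the truncation of $D^2v^N(r,\cdot)(h^N,g^N)$ at $\pm L$. We obtain \eqref{avg} for $v^N$, with the integral replaced by $\int_{t+\delta}^{t+2\delta}P^V_{t,r}\varphi_r(x)dr$. Here $P^V$ is the transition operator of the scheme with drift $-V$. It satisfies
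\[
P^V_{t,r}\varphi=P^N_{r-t}\varphi-\int_t^rP^N_{s-t}\la V(s),DP^V_{s,r}\varphi\ra\,ds .
\]
By \eqref{BEL} and the singular Gronwall lemma, $\|DP^V_{t,r}\varphi\|\le C(r-t)^{-(1+\lambda)/2}\|\varphi\|_\infty$. The same formula and \eqref{time} then give equicontinuity in $t$ when $r-t$ is bounded away from zero. So Proposition~\ref{cont} holds for $v^N$. As in Section~\ref{s5}, $D^2v$ exists, is continuous, and is the limit of $D^2v^N$.

\step{Fifth Step: the equation.} Let $j\in H_N$ with $\|j\|\le1$, let $0<r\le\tau$, and put $\psi=\nabla U_r^*j$. By Lemma~\ref{flow}(iii), $|\la U_r^*j,h\ra|\le Cr^{-1/2}|U_{r/2}h|_*$. Hence $\|\psi\|_{L^1}\le Cr^{-1/2}$, and $\|\nabla\psi\|_\infty\le Cr^{-3/2}$ by Lemma~\ref{lap}. Since $\|\psi\|_\infty^2\le2\|\psi\|_{L^1}\|\nabla\psi\|_\infty$, we get $\|\psi\|\le Cr^{-3/4}$. The representation
\[
Dv^N(t,x)=\E\Big[U_\tau^*p_\tau+\int_0^\tau U_r^*J_r\,dr\Big]
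\]
therefore gives $\|\nabla Dv^N(t,x)\|\le C$ on $[0,T-t_0]\times K_N^c$.

Let $x\in K^c\cap H^1$. Then $Dv(t,x)$ is bounded in $H^1$, hence weakly continuous in $t$ in that space. Extend node functions as step functions centred at the nodes. Then $\nabla\pi_Nx\to x'$ strongly and $\nabla Dv^N(t,\pi_Nx)\to(Dv(t,x))'$ weakly. Pair \eqref{V} with $\mathsf e$ and evaluate at $\pi_Nx$. All terms other than $\partial_tv^N$ are bounded uniformly for $t\le T-t_0$ and converge to the corresponding terms of Theorem~\ref{master}. The series is handled as in Section~\ref{s5}. This proves the equation in time-integrated form. In particular $v(\cdot,x)$ is continuous for every $\mathsf e$, so $\cU(\cdot,x)$ is weakly continuous. All the integrands are then continuous in $t$, and the equation holds for every $t<T$.\qed

\end{document}
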